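# Limit theorems for sequential intermittent maps without variance growth assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Birkhoff sums $S_n$ of uniformly Lipschitz observables along an arbitrary sequence of Liverani–Saussol–Vaienti maps with parameters at most $\alpha<1/2$. We prove that either the variances $\sigma_n^2$ are bounded and $S_n$ is almost surely bounded, or $\sigma_n\to\infty$ and the central limit theorem holds. However slowly $\sigma_n$ diverges, we obtain the Berry–Esseen rates known for a single map, in particular $O(1/\sigma_n)$ for $\alpha<1/3$. We also obtain an almost sure invariance principle with error $o(\sigma_n^{2\alpha+\varepsilon})$.

## 1. Introduction

Fix $0<\alpha<1/2$ and put $p=1/\alpha>2$. Let $\alpha_0,\alpha_1,\ldots\in(0,\alpha]$ be arbitrary, and let
$$T_k(x)=\begin{cases}x\,(1+(2x)^{\alpha_k}),&x\in[0,1/2],\\ 2x-1,&x\in Y:=(1/2,1].\end{cases}$$
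Let $\mathcal C$ be the cone of continuous, nonnegative, nonincreasing, integrable functions $f$ on $(0,1]$ such that $x^{1+\alpha}f$ is nondecreasing and $f(x)\le ax^{-\alpha}\int f$. We fix $a$ large enough that $\mathcal C$ is preserved by the transfer operators of all these maps [LSV, AHNTV].

Let $x_0$ be random with density in $\mathcal C$, for example uniform, and let $x_{k+1}=T_k(x_k)$. Let $\varphi_k:[0,1]\to\mathbb R$ be $1$-Lipschitz and centred, so that $\mathbb E\varphi_k(x_k)=0$ and $|\varphi_k|\le1$. Put
$$S_n=\sum_{k<n}\varphi_k(x_k),\qquad \sigma_n^2=\mathbb E S_n^2 .$$

### Previous results

For uniformly expanding sequences, Conze and Raugi [CR] proved a dichotomy: bounded variance gives bounded sums, and divergent variance gives the central limit theorem (CLT). Dolgopyat and Hafouta [DH] added the Berry–Esseen bound $O(1/\sigma_n)$.

Nicol, Török and Vaienti [NTV] left both halves of this dichotomy open for intermittent maps. They proved the CLT when $\alpha<1/9$ and $\sigma_n^2\gtrsim n^\beta$ with $\beta>1/(2-4\alpha)$. Under polynomial growth conditions, Hella and Leppänen [HL] obtained rates in the CLT, and Su [Su] obtained almost sure invariance principles.

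The weakest growth condition I know of is due to Fleming-Vázquez and Wang [FW]. They prove the weak invariance principle for $\alpha<1/2$ when $\sigma_n\gtrsim n^{\kappa}$ with $\kappa>\alpha$. They also show that this threshold is essentially sharp among systems satisfying their abstract mixing hypothesis. Quenched rates for random compositions are obtained in [DHL, HaL].

For a single map and a single observable that is not a coboundary, Gouëzel [G2] proved Berry–Esseen rates $n^{-1/2}$ for $\alpha<1/3$ and $n^{1-1/(2\alpha)}$ for $1/3<\alpha<1/2$. Cuny, Dedecker, Korepanov and Merlevède [CDKM] proved the almost sure invariance principle with error $o(n^\alpha(\log n)^{\alpha+\varepsilon})$, and showed that the exponent $\alpha$ is optimal. For $\alpha>1/2$ the CLT fails in general [G1].

### New results

For $0<t\le1$ define the increasing function
$$\omega(t)=\begin{cases}t,&\alpha<1/3,\\ t\log(e/t),&\alpha=1/3,\\ t^{p-2},&1/3<\alpha<1/2.\end{cases}$$
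Let $\Phi$ be the standard normal distribution function.

**Theorem A.** There is $C=C(\alpha,a)$ such that, whenever $\sigma_n\ge1$,
$$\sup_{z\in\mathbb R}\big|\mathbb P(S_n\le z\sigma_n)-\Phi(z)\big|\le C\,\omega(1/\sigma_n).$$

**Theorem B.** Exactly one of the following holds.

1. $\sup_n\sigma_n<\infty$. Then $\mathbb P(\sup_n|S_n|>t)=O(t^{-p})$, so $S_n$ is almost surely bounded.
2. $\sigma_n\to\infty$. Then for each $\varepsilon>0$ there is a standard Brownian motion $W$, on an enlarged probability space, such that
$$S_n=W(\sigma_n^2)+o(\sigma_n^{2\alpha+\varepsilon})\quad\text{a.s.}$$

**Theorem C.** There is $C=C(\alpha,a)$ such that
$$\Big|\sum_{k<n}(\varphi_k(1)-\varphi_k(0))\Big|\le C+C(n\sigma_n)^{2/3}.$$
In particular, if $\varphi_k=\varphi-\mathbb E\varphi(x_k)$ and $\varphi(0)\ne\varphi(1)$, then $\sigma_n^2\asymp n$ as $n\to\infty$ for every sequence of maps.

Theorems A and B establish the Conze–Raugi dichotomy for all $\alpha<1/2$. Their exponents are those of the single-map theorems, with $n$ replaced by $\sigma_n^2$. To my knowledge these rates are new for arbitrary sequences even when the variance grows linearly. For $\alpha<1/4$, Theorem B passes the barrier $\sigma_n^{1/2}$ of the Skorokhod embedding method. The theorems apply to every realization of a random composition, with no hypothesis on the driving process.

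### Method

Mixing rates alone cannot give these results. Section 8 shows that the CLT can fail for Hölder observables of exponent below $\alpha$.

The new ingredient is Lemma 3. A long excursion near $0$ has a large sum only if $\sum\varphi_k(0)$ is large over its duration. By Lipschitz continuity, this drift also affects shorter and more frequent excursions, and so it produces variance. As a result, the expected number of excursions with sum above $t$ is $O(\sigma_n^2t^{-p})$.

We also use the reverse martingale method of [CR, NTV], blocks of prescribed variance as in [DH], and a conditioning argument of Berkes, Liu and Wu [BLW].

## 2. Distortion and loss of memory

Constants $c,C>0$, and those implicit in $\lesssim$, depend only on $\alpha$, $a$ and auxiliary exponents. The density $h_k$ of $x_k$ lies in $\mathcal C$. Hence every estimate proved for the time interval $[0,n)$ holds for any time interval.

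Write $D=x\,\frac{d}{dx}$. The definition of $\mathcal C$ gives
$$c\le h_k(x)\le ax^{-\alpha},\qquad |Dh_k|\le 2h_k. \tag{1}$$
For the lower bound, choose $s$ with $\int_0^sax^{-\alpha}dx=1/2$. Then $h_k(1)\ge s^{1+\alpha}h_k(s)\ge s^{1+\alpha}/2$.

We use the following theorem of Korepanov and Leppänen [KL, Theorems 1.1 and 3.8, Proposition 3.14]. If $P$ is a composition of $\ell\ge1$ of our transfer operators and $f,\tilde f\in\mathcal C$ are probability densities, then
$$\int|Pf-P\tilde f|\,dx\lesssim \ell^{1-p}. \tag{2}$$

Let $I=[j,k)$ be a time interval of length $|I|=\ell\ge1$. Write $S_I=S_{j,k}=\sum_{m\in I}\varphi_m(x_m)$, which is a function of $x_j$, and $\sigma_I=\|S_I\|_2$.

Let $g_m$ and $r(x)=(1+x)/2$ be the left and right inverse branches of $T_m$. We identify an *itinerary* on $I$ with an inverse branch $w=w_j\circ\dots\circ w_{k-1}$, where $w_m\in\{g_m,r\}$. Its *cylinder* is $w((0,1])$. Given $x_k=x$, this itinerary has probability
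$$\pi_w(x)=h_j(wx)\,w'(x)/h_k(x).$$
For $|\xi|\le1$ define
$$L_Iu(x)=\mathbb E[u(x_j)e^{i\xi S_I}\mid x_k=x]=\sum_w\pi_w(x)\,u(wx)\,e^{i\xi S_I(wx)},$$
and write $Q_I$ for this operator when $\xi=0$.

If $u$ is locally Lipschitz on each of $(0,1/2]$ and $Y$, put $\|u\|=\sup|u|+\operatorname{ess\,sup}|Du|$. For a function $u$ at time $j$, write $\mathbb Eu=\mathbb Eu(x_j)$ and $\|u\|_1=\mathbb E|u(x_j)|$. The operators $L_I$ do not increase $\|\cdot\|_1$.

**Lemma 1.**

(a) Each cylinder has length $O(\ell^{-p})$.

(b) We have $|D\log\pi_w|\le6$, $|D(S_I\circ w)|\lesssim1$ and $\|L_Iu\|\lesssim\|u\|$.

(c) Let $d_I=\min\{1,\log(w(1)/w(0))\}$, where $w$ is the random itinerary. Then $\mathbb Ed_I\lesssim\ell^{1-p}$.

(d) We have $\|Q_Iu-\mathbb Eu\|_1\lesssim\ell^{1-p}\|u\|$. In particular, $\sigma_I^2\lesssim|I|$.

(e) For $d\ge1$, the joint law of $(w,x_{k+d})$ is within $O(\ell d^{1-p})$ of the product of its marginals in total variation.

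*Proof.* (a) Let $g$ be the left inverse branch for the parameter $\alpha$. For an interval $J$, concavity gives $|g_m(J)|\le g_m(|J|)\le g(|J|)$. Also $|r(J)|=|J|/2\le g(|J|)$. Since $g(x)^{-\alpha}\ge x^{-\alpha}+c$, we have $g^\ell(1)\lesssim\ell^{-p}$.

(b) Put $e_m=D\log w_m\in(0,1]$. Direct computation gives
$$D\log g_m'=-(1+\alpha_m)e_m(1-e_m)\quad\text{when }w_m=g_m,\qquad D\log r'=0.$$
Evaluating along the backward orbit,
$$|D\log w'|\le2\sum_m(1-e_m)\prod_{l>m}e_l\le2,\qquad 0\le D\log w\le1.$$
Together with (1), this proves the first bound. Every inverse branch is concave, so $Dw(x)\le w(x)-w(0)\lesssim\ell^{-p}$. Applying this on each $[m,k)$ and summing proves the second bound. The third follows by differentiating the formula for $L_Iu$.

(c) By (a), $d_I\lesssim\min(1,\ell^{-p}/x_j)$. Integrate using (1).

(d) For locally Lipschitz $f$ on $(0,1]$, put $\|f\|_*=\operatorname{ess\,sup}x^\alpha(|f|+|Df|)$. If $f$ is real, $\|f\|_*\le1$ and $\int f=0$, then $f+px^{-\alpha}$ and $px^{-\alpha}$ both lie in $\mathcal C$. Apply (2) to this decomposition of a multiple of $f-(\int f)h_j$. For general $f$, with $P$ the transfer operator over $I$, we get
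$$\int\Big|Pf-\Big(\int f\Big)h_k\Big|\,dx\lesssim\ell^{1-p}\|f\|_*. \tag{3}$$
For $\ell\ge2$, use (3) on $[j+1,k)$ with $f=h_{j+1}Q_{[j,j+1)}u$. This function has no jump at $1/2$, and $\|f\|_*\lesssim\|u\|$. The case $\ell=1$ is trivial. The variance bound follows by summing covariances.

(e) On the event that the itinerary is $w$, the variable $x_k$ has subprobability density $f_w=(h_j\circ w)w'$. This function is nonincreasing, and $|Df_w|\lesssim f_w$. By (3), it suffices to show $\sum_w\sup x^\alpha f_w\lesssim\ell$.

The all-left itinerary contributes $O(1)$, because $f_w\le h_k$. Consider the itineraries whose last right branch occurs at time $m$. Their densities sum to $(h_m\circ\tilde w)\tilde w'\lesssim1$, where $\tilde w=r\circ g_{m+1}\circ\dots\circ g_{k-1}$. Letting $x\downarrow0$ shows that their suprema also sum to $O(1)$. Now sum over $m$. ∎

## 3. A martingale indexed by excursions

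Let $\lambda_k=\max(\{0\}\cup\{j\le k:x_j\in Y\})$. By Lemma 1(a) and (1),
$$\mathbb P(k-\lambda_k\ge\ell)\lesssim\ell^{-p(1-\alpha)}=\ell^{1-p}. \tag{4}$$
Put $H_0=0$ and $H_k(x)=\mathbb E[S_k\mid x_k=x]$, defined pointwise through the weights $\pi_w$.

**Lemma 2.** On $Y$, the functions $H_k$ are uniformly bounded and uniformly Lipschitz. This remains true for centred observables that are bounded by $1$ and $1$-Lipschitz on each of $(0,1/2]$ and $Y$ separately.

*Proof.* Lemma 1(b) holds for these more general observables with the same proof. Lemma 1(d) gives $\|H_k\|_1\lesssim1$.

For $x\in Y$, decompose according to the previous visit to $Y$:
$$H_k(x)=\sum_w\pi_w(x)\,(H_j+S_{j,k})(wx). \tag{5}$$
Here $w$ ranges over the branches $r\circ g_{j+1}\circ\dots\circ g_{k-1}$ with $0\le j<k$, together with $g_0\circ\dots\circ g_{k-1}$, for which $j=0$. The weights sum to $1$. Whenever $j>0$, we have $wx\in Y$ and $w'\le1/2$.

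By Lemma 1(b), each weight varies by at most a bounded factor over $Y$. Hence (1) and (4) give
$$\sum_w\pi_w(x)(k-j)\lesssim\mathbb E(k-\lambda_{k-1})\lesssim1.$$

Let $M$ and $M'$ be the largest supremum norm and the largest Lipschitz constant of $H_0,\dots,H_n$ on $Y$. Both are finite. Differentiating (5) gives $M'\le M'/2+12M+C$. The $L^1$ bound gives $M\le sM'+C/s$ for $0<s\le1/2$. Taking $s=1/48$ bounds $M$ and $M'$ independently of $n$. ∎

The $\sigma$-algebras $\mathcal G_k=\sigma(\lambda_k,x_{\lambda_k})$ decrease in $k$, and $x_k$ is $\mathcal G_k$-measurable. The event $\{\lambda_k=j\}$ is determined by $x_j$, so
$$B_k:=\mathbb E[S_k\mid\mathcal G_k]=H_{\lambda_k}(x_{\lambda_k})+S_{\lambda_k,k}.$$
Define
$$X_k=\mathbb E[S_k\mid\mathcal G_{k-1}]-B_k=B_{k-1}+\varphi_{k-1}(x_{k-1})-B_k.$$
These are reverse martingale differences: $X_k$ is $\mathcal G_{k-1}$-measurable and $\mathbb E[X_k\mid\mathcal G_k]=0$. Explicitly,
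$$X_k=\mathbf 1_Y(x_k)\big(H_j(x_j)+S_{j,k}-H_k(x_k)\big),\qquad j=\lambda_{k-1}.$$
We obtain the orthogonal decomposition
$$S_n=\sum_{k=1}^nX_k+B_n,\qquad \sigma_n^2=\sum_{k=1}^n\mathbb EX_k^2+\mathbb EB_n^2. \tag{6}$$

## 4. Large excursion sums force variance

In this section, fix $n$ and replace $\varphi_k$ by $0$ for $k\ge n$. This leaves $X_k$ and $B_k$ unchanged for $k\le n$. By (6), $\sum_{k\ge1}\mathbb EX_k^2\le\sigma_n^2$.

For $m\ge1$ put $R_m=(\varphi_{m-1}+H_{m-1})\circ r$. By Lemma 2 these functions are uniformly bounded and Lipschitz, and we extend them continuously to $0$.

Given $x\in(0,1]$, follow the orbit with $x_m=x$ until the first time $\tau\ge m$ at which $x_\tau\in Y$. Set
$$F_m(x)=R_m(x)+S_{m,\tau}-H_\tau(x_\tau).$$
If $x_{m-1}\in Y$, then $X_\tau=F_m(x_m)$, and different such $m$ give different $\tau$. Since $h_{m-1}\ge c$,
$$\sum_{m\ge1}\int_0^1F_m^2\,dx\lesssim\sigma_n^2. \tag{7}$$
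On $(0,1/2]$ we have
$$F_m-F_{m+1}\circ T_m=\psi_m:=\varphi_m+R_m-R_{m+1}\circ T_m. \tag{8}$$
The $\psi_m$ are uniformly bounded and Lipschitz on $[0,1/2]$. With $A_k=\sum_{m<k}\varphi_m(0)$, telescoping gives
$$\sum_{m=j}^{k-1}\psi_m(0)=A_k-A_j+O(1). \tag{9}$$

**Lemma 3.** There is a constant $t_*\ge1$ with the following property. Let $1\le j<k$, and let $(0,\delta]$ be the all-left cylinder of $[j,k)$. If $t=|A_k-A_j|\ge t_*$, then
$$t^p\,\delta^{1-\alpha}\lesssim\mathcal E:=\sum_{m=j}^k\int_0^1F_m^2\,dx.$$

*Proof.* Put $\ell=k-j$. By Lemma 1(a), $t\le\ell\lesssim\delta^{-\alpha}$. We test (8) against a bump function at the scale
$$y=c_0\,t\,\delta^\alpha,$$
where $c_0>0$ is a small constant. Then $y\le1/2$ and $y\ell\le Cc_0t$.

Fix a smooth probability density $\rho_0$ with compact support in $(0,1)$, and put $\rho(x)=\rho_0(x/y)/y$. If $c_0$ is small and $t_*$ is large, (9) gives
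$$\Big|\sum_{m=j}^{k-1}\int\psi_m\rho\Big|\ge t-C-Cy\ell\ge t/2.$$
By (8), the sum equals
$$\int(F_j-F_k)\rho+\sum_{m=j}^{k-1}\int F_{m+1}\,\big(\rho-(\rho\circ g_m)g_m'\big).$$
The last bracket is supported in $[0,2y]$. There $|g_m(x)-x|\lesssim y^{1+\alpha_m}$ and $|g_m'-1|\lesssim y^{\alpha_m}$, so the bracket is $O(y^{\alpha_m-1})$. Cauchy–Schwarz now gives
$$t^2\lesssim\frac{\mathcal E}{y}\Big(1+\sum_{m=j}^{k-1}y^{2\alpha_m}\Big). \tag{10}$$

To estimate the sum, let $z_j=\delta$ and $z_{m+1}=T_m(z_m)$, so that $z_k=1$. We have $z_m^{\alpha_m}\le(z_{m+1}-z_m)/z_m\le1$. Therefore
$$y^{2\alpha_m}=z_m^{\alpha_m}(y^2/z_m)^{\alpha_m}\le\frac{z_{m+1}-z_m}{z_m}\big(1+(y^2/z_m)^\alpha\big).$$
Since $z_{m+1}\le2z_m$, comparison with an integral gives
$$1+\sum_{m=j}^{k-1}y^{2\alpha_m}\lesssim1+\log(1/\delta)+y^{2\alpha}\delta^{-\alpha}\lesssim y^{2\alpha}\delta^{-\alpha}.$$
The last step uses $y^{2\alpha}\delta^{-\alpha}\gtrsim\delta^{-\alpha(1-2\alpha)}$ and $\alpha<1/2$.

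Insert this in (10). Since $y\le1$ and $1-2\alpha=\alpha(p-2)\le p-2$,
$$\mathcal E\gtrsim t^2y^{1-2\alpha}\delta^\alpha\ge t^2y^{p-2}\delta^\alpha=c_0^{p-2}\,t^p\delta^{1-\alpha}.\qquad∎$$

**Proposition 4.** If $b\ge\max(1,\sigma_n)$, then for all $t>0$,
$$\sum_{k=1}^n\mathbb P(|X_k|>t)\lesssim b^2\min(t^{-2},t^{-p}),\qquad \mathbb P\Big(\max_{k\le n}|B_k|>t\Big)\lesssim b^2t^{-p}.$$

*Proof.* For bounded $t$, the first estimate is Chebyshev's inequality and the second is trivial. Assume that $t$ is large, and put
$$\Theta_k=\mathbf 1_Y(x_k)\max_{\lambda_{k-1}\le i\le k}|S_{\lambda_{k-1},i}|.$$
By Lemma 2, $|X_k|\le\Theta_k+C$ and $\sup_i|B_i|\le\sup_k\Theta_k+C$. It suffices to prove $\sum_{k\ge1}\mathbb P(\Theta_k>t)\lesssim\sigma_n^2t^{-p}$.

Put $n_0=1$. Let $n_{l+1}$ be the first $m>n_l$ with $|A_m-A_{n_l}|\ge t/4$, as long as one exists. If $[j,i]\subset[1,\infty)$ contains at most one of the times $n_l$, then $|A_i-A_j|\le3t/4+1$.

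If $x_m\le1/2$ throughout $[j,i)$, then $x_m\lesssim(i-m)^{-p}$ there, and so $S_{j,i}=A_i-A_j+O(1)$. Thus an excursion with $\Theta_k>t$ stays in $(0,1/2]$ throughout some interval $[n_l,n_{l+1})$. Different excursions give different $l$.

Let $(0,\delta_l]$ be the all-left cylinder of $[n_l,n_{l+1})$. By (1), Lemma 3 and (7),
$$\sum_k\mathbb P(\Theta_k>t)\le\sum_l\mathbb P(x_{n_l}\le\delta_l)\lesssim\sum_l\delta_l^{1-\alpha}\lesssim\sigma_n^2t^{-p}.\qquad∎$$

**Proof of Theorem C.** A function $f$ with Lipschitz norm $O(1)$ on an interval of length $1/2$ satisfies $\sup|f|^3\lesssim\int f^2$. Apply this to $\psi_m$ and to $F_m|_Y=R_m-H_m$. By (7) and (8),
$$\sum_{m\ge1}\big(|\psi_m(0)|^3+|F_m(1)|^3\big)\lesssim\sigma_n^2.$$
Since $r(1)=1$, we have $\varphi_m(1)=R_{m+1}(1)-R_m(1)+F_m(1)$. Sum this over $1\le m<n$, subtract (9), and use Hölder's inequality. The upper bound $\sigma_n^2\lesssim n$ is Lemma 1(d). ∎

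## 5. Moment estimates

Put
$$\kappa(b)=b\,\omega(1/b),\qquad v_k=\mathbb E[X_k^2\mid\mathcal G_k],\qquad \Lambda=\sum_{k=1}^nv_k.$$
For $b\ge1$ we have $1\le\kappa(b)\le b$. The variable $v_k$ is a function of $x_k$ that vanishes off $Y$.

**Lemma 5.** Let $b\ge\max(1,\sigma_n)$, $\kappa=\kappa(b)$ and $1\le k\le n$.

(a) We have $\mathbb E|B_k|\lesssim1$ and $\mathbb EB_k^2+\mathbb EX_k^2\lesssim\kappa^2$.

(b) If $Z$ is a function of $x_n$, then $|\mathbb E[S_nZ]|\lesssim\kappa\|Z\|_2$.

(c) We have $v_k\lesssim\kappa^2$, $\operatorname{Var}\Lambda\lesssim\kappa^2b^2$, and $\mathbb E\Lambda^q\lesssim b^{2q}$ for each integer $q\ge1$.

(d) For each integer $q>p/2$ and all $t\ge1$,
$$\mathbb P\Big(\max_{k\le n}|S_k|>t\Big)\lesssim b^2t^{-p}+(b/t)^{2q}.$$

*Proof.* (a) By (4), Lemma 2 and Proposition 4, both $B_k$ and $X_k$ have tails $O(\min(t^{1-p},b^2t^{-p}))$. Integrate, splitting at $t=1$ and $t=b^2$.

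(b) We have $\mathbb E[S_nZ]=\mathbb E[B_nZ]$. Apply (a).

(c) On $Y$ we have $v_k=\sum_w\pi_w\Xi_w^2$, where $w$ ranges over the branches in (5) and $\Xi_w=(H_j+S_{j,k})\circ w-H_k$. The $\Xi_w$ are uniformly Lipschitz. Therefore
$$v_k(x)\lesssim1+v_k(x'),\qquad |v_k'(x)|\lesssim1+v_k(x)\qquad(x,x'\in Y).$$
Since $\mathbb Ev_k\lesssim\kappa^2$, the Lipschitz norm of $v_k$ on $Y$ is $O(\kappa^2)$. Apply Lemma 2 to the observables $(v_l-\mathbb Ev_l)/(C\kappa^2)$. It gives
$$\Big|\mathbb E\Big[\sum_{l\le k}(v_l-\mathbb Ev_l)\,\Big|\,x_k\Big]\Big|\lesssim\kappa^2\quad\text{on }\{x_k\in Y\}. \tag{11}$$
As $v_k\ge0$ vanishes off this event, $\operatorname{Var}\Lambda\lesssim\kappa^2\sum_k\mathbb Ev_k\le\kappa^2b^2$.

By (11), $\mathbb E[\sum_{l\le k}v_l\mid x_k]\lesssim b^2$ on the same event. Now use
$$\Lambda^q\le q!\sum_{k_1\le\dots\le k_q}v_{k_1}\cdots v_{k_q}.$$
Condition on $x_{k_2}$ to sum over $k_1$, and repeat. This proves the moment bound.

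(d) Write $X_k=X_k'+X_k''$, where $X_k'$ is $X_k\mathbf 1_{\{|X_k|\le t\}}$ minus its conditional mean given $\mathcal G_k$. Proposition 4 gives
$$\sum_k\mathbb E|X_k''|\lesssim b^2t^{1-p},\qquad\sum_k\mathbb E|X_k'|^{2q}\lesssim b^2t^{2q-p}.$$
The Burkholder–Rosenthal inequality, applied in reverse order, gives
$$\mathbb E\max_{k\le n}\Big|\sum_{l\le k}X_l'\Big|^{2q}\lesssim\mathbb E\Lambda^q+\sum_k\mathbb E|X_k'|^{2q}\lesssim b^{2q}+b^2t^{2q-p}.$$
Conclude using (6), Markov's inequality and the bound on $\max_k|B_k|$. ∎

## 6. The Berry–Esseen bound

Fix $0<|\xi|\le1$. Write $\omega=\omega(|\xi|)$ and $\gamma_I=e^{-\xi^2\sigma_I^2/2}$.

**Lemma 6.** If $|\xi|\sigma_I\le2$, then $\|L_I1-\gamma_I\|_1\lesssim\omega$. If also $|\xi|\sigma_I\ge1$, then
$$\|L_Iu-\gamma_I\mathbb Eu\|_1\lesssim\omega\|u\|.$$

*Proof.* Take $I=[0,n)$ and $b=2/|\xi|$. Then $\kappa=\kappa(b)$ satisfies $|\xi|\kappa\le2\omega$. Put $V=\mathbb E\Lambda$. By (6) and Lemma 5(a), replacing $S_n$ by $\sum_kX_k$ costs $O(|\xi|)$, and replacing $\sigma_n^2$ by $V$ costs $O(\omega^2)$.

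Define
$$V_k=\Big(V-\sum_{k<l\le n}v_l\Big)_+,\qquad\Psi_k=\exp\Big(i\xi\sum_{k<l\le n}X_l-\xi^2V_k/2\Big).$$
Then $\Psi_n=e^{-\xi^2V/2}$ and $|\Psi_0-e^{i\xi\sum X_k}|\le\xi^2|\Lambda-V|$.

The variables $V_{k-1}$ and $\tilde v_k=V_k-V_{k-1}$ are $\mathcal G_k$-measurable. Moreover $0\le\tilde v_k\le v_k$ and $\sum_k(v_k-\tilde v_k)=(\Lambda-V)_+$. Taylor's formula gives
$$\begin{aligned}\big|\mathbb E[\Psi_{k-1}\mid\mathcal G_k]-\Psi_k\big|&\le\big|\mathbb E[e^{i\xi X_k}\mid\mathcal G_k]-e^{-\xi^2\tilde v_k/2}\big|\\&\le\mathbb E\big[\min(|\xi X_k|^2,|\xi X_k|^3)\mid\mathcal G_k\big]+\xi^4v_k^2+\xi^2(v_k-\tilde v_k).\end{aligned}$$
Take expectations and sum over $k$. By Proposition 4, the first terms contribute at most a constant times
$$b^2\Big(|\xi|^3+|\xi|^3\int_1^{1/|\xi|}t^{2-p}dt+\xi^2\int_{1/|\xi|}^\infty t^{1-p}dt\Big)\lesssim\omega.$$
By Lemma 5(c), all the remaining errors total $O(\xi^4\kappa^2b^2+\xi^2\kappa b)=O(\omega)$. Conditioning on $x_n$ proves the first claim.

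For the second claim we may now assume $\mathbb Eu=0$. Write
$$e^{i\xi S_n}=1+\sum_{m<n}(e^{i\xi\varphi_m(x_m)}-1)\,e^{i\xi S_{m+1,n}}.$$
The $m$th summand is a function of $x_m$ of modulus at most $|\xi|$. Conditioning on $x_m$ and using Lemma 1(d) gives $\|L_Iu\|_1\lesssim(n^{1-p}+|\xi|)\|u\|$. This is enough, because $n\ge\sigma_n\ge1/|\xi|$. ∎

The next lemma allows us to iterate this estimate.

**Lemma 7.** We can write $L_Iu=\tilde u+e$, where $\|\tilde u\|\lesssim\|u\|_1$ and $\|e\|_1\lesssim|I|^{1-p}\|u\|$.

*Proof.* Let $\bar u$ be the conditional expectation of $u$ given the itinerary on $I$. By Lemma 1(c), $\|u-\bar u\|_1\lesssim|I|^{1-p}\|u\|$.

Put $G=Q_I|\bar u|$. Since $\bar u$ is constant on cylinders, Lemma 1(b) gives $|L_I\bar u|\le G$ and $|DL_I\bar u|+|DG|\lesssim G$. If $G\equiv0$, take $\tilde u=0$. Otherwise $G>0$ everywhere, and we take
$$\tilde u=\chi L_I\bar u,\qquad\chi=\min(1,\|u\|_1/G).$$
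Then $|D\chi|\lesssim\chi$, so $\|\tilde u\|\lesssim\sup\chi G\le\|u\|_1$. Also $|L_I\bar u-\tilde u|\le(G-\|u\|_1)_+$. By Lemma 1(d) applied to $|u|$, this has $L^1$ norm $O(|I|^{1-p}\|u\|)$. ∎

**Proof of Theorem A.** Write $\sigma=\sigma_n$, which we may assume is large. Put
$$E(\xi)=\big|\mathbb Ee^{i\xi S_n}-e^{-\xi^2\sigma^2/2}\big|.$$
For $|\xi|\le2/\sigma$, Lemma 6 gives $E(\xi)\lesssim\omega(|\xi|)$. We will show that, for a small constant $\xi_0$,
$$E(\xi)\lesssim\omega(|\xi|)e^{-c|\xi|\sigma}+\sigma^{-2}\log^4\sigma\qquad(2/\sigma<|\xi|\le\xi_0). \tag{12}$$
Esseen's smoothing inequality then bounds the distance in Theorem A by
$$C\int_0^{\xi_0}E(\xi)\frac{d\xi}{\xi}+\frac C\sigma\lesssim\omega(1/\sigma).$$

*Step 1: decay.* Let $b=\max(1/|\xi|,\sigma/\log^2\sigma)$, so $1\le b<\sigma$. Adding one summand changes a standard deviation by at most $1$. Working from right to left, split $[0,n)$ into consecutive intervals $I_0,\dots,I_N$ with
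$$\sigma_{I_0}<b,\qquad b\le\sigma_{I_i}\le2b\quad(i\ge1).$$
The interval $I_0$ may be empty. We have $N+1\ge\sigma/(2b)$. Lemma 1(d) gives $|I_i|^{1-p}\lesssim b^{-2}$ for $i\ge1$.

Let $u_i=L_{I_0\cup\dots\cup I_i}1$, $f_i=\mathbb Eu_i$ and $m_i=\|u_i\|_1$. Then $u_i=L_{I_i}u_{i-1}$ and $\|u_i\|\lesssim1$, and $m_i$ is nonincreasing.

For $i\ge2$, choose an initial segment $J$ of $I_i$ with $1\le|\xi|\sigma_J\le2$. Decompose $u_{i-1}=L_{I_{i-1}}u_{i-2}$ by Lemma 7, and apply Lemma 6 to the regular part. This gives
$$\|L_Ju_{i-1}-\gamma_Jf_{i-1}\|_1\lesssim\omega\,m_{i-2}+b^{-2}. \tag{13}$$
Hence $m_i\le\|L_Ju_{i-1}\|_1\le(e^{-1/2}+C\omega)m_{i-2}+Cb^{-2}$. If $\xi_0$ is small enough, it follows that
$$m_i\lesssim0.9^{\,i}+b^{-2}. \tag{14}$$
When $b=\sigma/\log^2\sigma$, this proves (12), since both characteristic functions are then $O(b^{-2})$.

*Step 2: comparison with a product.* From now on $b=1/|\xi|\ge\sigma/\log^2\sigma$. We may take $J=I_i$ in (13), which gives
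$$|f_i-\gamma_{I_i}f_{i-1}|\lesssim\omega\,0.9^{\,i}+b^{-2}.$$
Lemma 6 gives the same bound for $i=1$, and also $|f_0-\gamma_{I_0}|\lesssim\omega$. Since $\gamma_{I_i}\le e^{-1/2}<0.9$ for $i\ge1$,
$$\Big|f_N-\prod_{i=0}^N\gamma_{I_i}\Big|\lesssim\omega\,0.9^{\,N}+b^{-2}. \tag{15}$$

*Step 3: adding the variances.* Put $s_i=\sigma_{I_i\cup\dots\cup I_N}$ and $s_{N+1}=0$. Lemma 5(b), applied on $I_i$, gives
$$|s_i^2-s_{i+1}^2-\sigma_{I_i}^2|\le\Delta s_{i+1},\qquad\Delta=Cb\,\omega(1/b). \tag{16}$$
Because $b\ge\sigma/\log^2\sigma$, we have $\Delta\le b^2/(4\sigma)$ for large $\sigma$.

If $i\ge1$ and $s_{i+1}>2\sigma$, then (16) gives $s_i^2\ge4\sigma^2-2\Delta\sigma+b^2>4\sigma^2$. Iterating would contradict $s_1\le\sigma+b<2\sigma$. Thus every $s_i\le2\sigma$.

Now (16) gives $s_i^2\ge s_{i+1}^2+b^2/2$ for $i\ge1$, so $N\le8\sigma^2/b^2$. Summing (16),
$$\xi^2\Big|\sigma^2-\sum_i\sigma_{I_i}^2\Big|\lesssim(|\xi|\sigma)^3\omega.$$
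Both $\prod_i\gamma_{I_i}$ and $e^{-\xi^2\sigma^2/2}$ are $O(e^{-c|\xi|\sigma})$. Their difference is therefore $O(\omega e^{-c'|\xi|\sigma})$. Together with (15), this proves (12). ∎

## 7. The almost sure invariance principle

We use two coupling theorems.

* **Sakhanenko [Sa].** Let $q>2$, and let $\eta_1,\dots,\eta_n$ be independent and centred. They can be coupled with independent centred Gaussians $N_k$ of the same variances so that $\mathbb E\max_{k\le n}|\sum_{l\le k}(\eta_l-N_l)|^q\le C_q\sum_k\mathbb E|\eta_k|^q$.
* **Goldstein [Go].** Let $(w_l)$ and $(w_l^*)$ be random sequences in a countable set. If the total variation distance between the laws of $(w_l)_{l\ge i}$ and $(w^*_l)_{l\ge i}$ tends to $0$, then the sequences can be coupled to agree eventually, almost surely.

All spaces below are standard Borel, so successive couplings can be realized on one probability space.

Let $\theta,\varepsilon>0$. Suppose that $\eta_k$ are independent and centred, with $\|\eta_k\|_q\le C_qk^\theta$ for every $q$. Apply Sakhanenko's theorem with $q>\max(2,1/\varepsilon)$ to each dyadic group of indices. Borel–Cantelli gives a Brownian motion $W$ with
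$$\sum_{k\le i}\eta_k=W\Big(\sum_{k\le i}\mathbb E\eta_k^2\Big)+O(i^{\theta+\varepsilon})\quad\text{a.s.} \tag{17}$$
We also use the standard bound
$$\sup\{|W(s)-W(t)|:\ s,t\le Ci^{2\theta+1},\ |s-t|\le Ci^{2\theta}\}=O(i^{\theta+\varepsilon})\quad\text{a.s.} \tag{18}$$

The next lemma is a version of the argument of [BLW].

**Lemma 8.** Let $\zeta_1,\zeta_2,\ldots$ be independent, each taking finitely many values. Let $U_i=U_i(\zeta_i,\zeta_{i+1})$ be centred, with $|U_i|\lesssim i^\theta$. Then there is a coupling with a Brownian motion $W$ such that
$$\sum_{l\le i}U_l=W\Big(\operatorname{Var}\sum_{l\le i}U_l\Big)+O(i^{\theta+\varepsilon})\quad\text{a.s.}$$

*Proof.* With $U_0=0$, put
$$d_l=\mathbb E[U_{l-1}+U_l\mid\zeta_l],\qquad e_l=U_l-\mathbb E[U_l\mid\zeta_l]-\mathbb E[U_l\mid\zeta_{l+1}].$$
Each $e_l$ has conditional mean zero given either of its two arguments. Hence
$$\sum_{l\le i}U_l=\sum_{l\le i}(d_l+e_l)+\mathbb E[U_i\mid\zeta_{i+1}]$$
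is an orthogonal decomposition, and its last term is $O(i^\theta)$.

Condition on $\mathcal Z=(\zeta_{3k})_{k\ge1}$. The variables
$$\eta_k=e_{3k}+d_{3k+1}+e_{3k+1}+d_{3k+2}+e_{3k+2}$$
are then independent and centred. Their conditional variances are $V_k^++V_{k+1}^-$, where
$$V_k^+=\mathbb E[(e_{3k}+d_{3k+1})^2\mid\zeta_{3k}]+\mathbb Ee_{3k+1}^2,\qquad V_k^-=\mathbb E[(d_{3k-1}+e_{3k-1})^2\mid\zeta_{3k}].$$

Apply (17) conditionally on $\mathcal Z$. Each dyadic group has only finitely many possible conditional laws, so the coupling can be chosen measurably. We obtain a process $W'$ that is a Brownian motion conditionally on $\mathcal Z$, and is therefore independent of $\mathcal Z$. Put $\tau_K=\sum_{k\le K}(V_k^++V_k^-)$. By (18),
$$\sum_{k\le K}\eta_k=W'(\tau_K)+O(K^{\theta+\varepsilon})\quad\text{a.s.}$$

The sequence $\Gamma_k=d_{3k}+W'(\tau_k)-W'(\tau_{k-1})$ has the same law as $d_{3k}+(V_k^++V_k^-)^{1/2}N_k$, where the $N_k$ are standard Gaussians independent of each other and of $\mathcal Z$. So the $\Gamma_k$ are independent and centred, with $\|\Gamma_k\|_q\le C_qk^\theta$. Moreover,
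$$\sum_{k\le K}\mathbb E\Gamma_k^2=\sum_{l=2}^{3K+1}(\mathbb Ed_l^2+\mathbb Ee_l^2).$$
Apply (17) to $(\Gamma_k)$. The boundary terms change the sum by $O(i^\theta)$ and the variance by $O(i^{2\theta})$, so (18) finishes the proof. ∎

**Proof of Theorem B.** If $\sup_n\sigma_n<\infty$, the assertion follows from Lemma 5(d). Assume $\sup_n\sigma_n=\infty$.

*Step 1: blocks.* Put $b_i=i^{1/(p-2)}$, so that $b_i^p=ib_i^2$. Let $t_0=0$, and let $t_i$ be the first time after $t_{i-1}$ for which $I_i=[t_{i-1},t_i)$ has $\sigma_{I_i}\ge b_i$. Every initial segment of $I_i$ has standard deviation at most $2b_i$. By Lemma 1(d),
$$|I_i|\gtrsim b_i^2,\qquad |I_i|^{2-p}\lesssim i^{-2}. \tag{19}$$

Since $p(3-p)<2$, there is $\nu\in(0,2/p)$ with $\kappa(b)\lesssim b^\nu$. Suppose that $\sigma_{t_{i-1}}^2\le Mb_{i-1}^p$, where $M\ge1$. For $t_{i-1}\le n\le t_i$, Lemma 5(b) gives
$$\big|\sigma_n^2-\sigma_{t_{i-1}}^2-\sigma_{[t_{i-1},n)}^2\big|\le C\sqrt M\,b_i^{1+p\nu/2}.$$
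As $b_i^p-b_{i-1}^p\ge b_i^2$, the assumed bound propagates by induction once $M\ge4+C\sqrt M$. The right side above is then $o(b_i^2)$. Consequently
$$\sigma_{t_i}^2\asymp b_i^p\quad(i\to\infty),\qquad\sigma_n^2=\sigma_{t_i}^2+O(b_i^2)\quad(t_{i-1}\le n\le t_i). \tag{20}$$
In particular, $\sigma_n\to\infty$.

*Step 2: truncation.* Fix $0<\varepsilon<1$ and put $K_i=b_i^{1+\varepsilon}$. Lemma 5(d), with $q$ large, gives
$$\mathbb P\Big(\max_{t_{i-1}\le n\le t_i}|S_{t_{i-1},n}|>s\Big)\lesssim b_i^2s^{-p}\qquad(s\ge K_i). \tag{21}$$
At $s=K_i$ this bound is summable in $i$. So, almost surely, the maximum is at most $K_i$ for all large $i$. Let $Z_i=S_{I_i}$, and let $Z_i'$ be $Z_i$ clipped to $[-K_i,K_i]$.

For $i\ge3$, each of $Z=Z_i$ and $Z=B_{t_{i-2}}$ satisfies
$$\mathbb E(|Z|-K_i)_+^q\lesssim K_i^{q+2-p}\le K_i^q/i\qquad(q=1,2). \tag{22}$$
For $Z_i$, integrate (21). For $B_{t_{i-2}}$, combine (4), Proposition 4 and (20) to bound its tail by a constant times
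$$\min(s^{1-p},b_i^ps^{-p})\le s^{1-p}(K_i^p/s)^{1/(p-1)}.$$
Integration gives (22). The integrals converge because $(p-1)+(p-1)^{-1}>2$.

By (22) and Cauchy–Schwarz, clipping changes each of $\operatorname{Var}Z_i$, $\operatorname{Cov}(Z_{i-1},Z_i)$ and $\operatorname{Cov}(B_{t_{i-2}},Z_i)$ by $O(K_i^2/i)$.

Let $B'$ be $B_{t_{i-2}}$ clipped to $[-K_i,K_i]$, and put $u(x)=\mathbb E[B'\mid x_{t_{i-2}}=x]$. Along each inverse branch, Lemmas 1(b) and 2 give $|DB'|\lesssim1$ on each of $(0,1/2]$ and $Y$. Hence $\|u\|\lesssim K_i$. Lemma 1(d) across $I_{i-1}$ now gives $|\operatorname{Cov}(B',Z_i')|\lesssim K_i^2|I_{i-1}|^{1-p}$.

Since $\operatorname{Cov}(S_{t_{i-2}},Z_i)=\operatorname{Cov}(B_{t_{i-2}},Z_i)$, we conclude that
$$\sigma_{t_i}^2-\sigma_{t_{i-1}}^2=\operatorname{Var}Z_i'+2\operatorname{Cov}(Z_{i-1}',Z_i')+O(K_i^2/i),\qquad \mathbb EZ_i'=O(K_i/i). \tag{23}$$

*Step 3: reduction to independent inputs.* Let $w_i$ now denote the itinerary on $I_i$, and let $c_i$ be its first $\lfloor|I_i|/2\rfloor$ symbols. The variable $Z_i'$ is a function of $(w_i,x_{t_i})$. Replace $x_{t_i}$ by a chosen point of the cylinder $c_{i+1}$, and call the result $G_i(w_i,c_{i+1})$. By Lemma 1(b), (c) and (19),
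$$|G_i|\le K_i,\qquad\mathbb E|Z_i'-G_i(w_i,c_{i+1})|\lesssim K_i|I_{i+1}|^{1-p}\lesssim i^{-2}. \tag{24}$$

We define a comparison process. Take independent $c_i^*$ with the laws of the $c_i$. Given these, sample the $w_i^*$ independently from the laws
$$\mathbb P(w_i\in\cdot\mid c_i=c_i^*,\ c_{i+1}=c_{i+1}^*).$$
Let $\zeta_i$ consist of $c_i^*$ and an independent table containing one such sample for each possible pair $(c_i,c_{i+1})$. The $\zeta_i$ are independent and finitely valued, and $Z_i^*=G_i(w_i^*,c_{i+1}^*)$ is a function of $(\zeta_i,\zeta_{i+1})$.

Compare the two processes backwards in time. Given $x_{t_l}$, the law of $w_l$ is $(\pi_w(x_{t_l}))_w$. We modify this law in two stages.

* Replace it by the law of $w_l$ given only $c_{l+1}$. By Lemma 1(b), (c), this costs $O(|I_{l+1}|^{1-p})$ in expected total variation.
* Replace the conditional law of $c_l$ given $c_{l+1}$ by its unconditional law. By Lemma 1(e), this costs $O(|I_l|^{2-p})$.

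The result is exactly the backward transition law of the starred process. Adding the errors and using (19),
$$d_{\rm TV}\big((w_i,\dots,w_N,c_{N+1}),(w_i^*,\dots,w_N^*,c_{N+1}^*)\big)\lesssim\sum_{l=i}^Nl^{-2}. \tag{25}$$

Let $N\to\infty$ and apply Goldstein's theorem. We may then assume that $w_i=w_i^*$ eventually, almost surely. By (21) and (24),
$$S_{t_i}=\sum_{l\le i}Z_l^*+O(1)\quad\text{a.s.} \tag{26}$$
By (24), and by (25) for two consecutive blocks, (23) remains true with $Z^*$ in place of $Z'$. The sequence $Z_i^*$ is $1$-dependent, so summing gives
$$\operatorname{Var}\sum_{l\le i}Z_l^*=\sigma_{t_i}^2+O(K_i^2),\qquad\sum_{l\le i}\mathbb EZ_l^*=O(K_i). \tag{27}$$

*Step 4: conclusion.* Apply Lemma 8 to $U_i=Z_i^*-\mathbb EZ_i^*$, with $i^\theta=K_i$. Combine it with (18), (20), (21), (26) and (27). Almost surely, uniformly in $t_{i-1}\le n\le t_i$,
$$S_n-W(\sigma_n^2)=O(K_i\,i^\varepsilon)=O\big(b_i^{1+\varepsilon(p-1)}\big)=O\big(\sigma_n^{2\alpha(1+\varepsilon(p-1))}\big).$$
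Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 8. Failure for small Hölder exponents

**Proposition 9.** Let $0<\eta<\alpha$. Take $\alpha_k=\alpha$ for all $k$, and let $x_0$ have the invariant density. There are uniformly $\eta$-Hölder centred observables for which $\sigma_n\to\infty$ and the CLT fails.

*Proof.* The invariant density is comparable to $x^{-\alpha}$. Split time into consecutive intervals $J_i$ of length $\lceil2^i/i^2\rceil$, and put $\delta_i=2^{-i}$. For $k\in J_i$ let
$$f_k(x)=(\delta_i^\eta-x^\eta)_+,\qquad\varphi_k=f_k-\mathbb Ef_k(x_k).$$
An orbit can enter $(0,\delta_i)$ only from $(1/2,1/2+\delta_i/2)$. So the probability of visiting $(0,\delta_i)$ during $J_i$ is $O(\delta_i^{1-\alpha}+|J_i|\delta_i)$, which is summable. Hence $\sum_kf_k(x_k)<\infty$ almost surely.

On the other hand, $\sum_{k\in J_i}\mathbb Ef_k(x_k)\asymp|J_i|\delta_i^{1+\eta-\alpha}\to\infty$. Therefore $S_n\to-\infty$ almost surely. This gives $\sigma_n\to\infty$ by Fatou's lemma, while $\mathbb P(S_n\le0)\to1$. ∎

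Hölder exponents in $[\alpha,1)$ are not treated here.
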